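\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathscr{P}_c(\mathbb{R}^d)}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the mean field limit for a regularized spatially homogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Delgadino and Wu proved that a deterministic particle method for a regularized Landau equation converges in the $\infty$-Wasserstein distance for all exponents $\gamma\in(-3,0]$. We deduce their theorem from one pointwise inequality for the kernel and one application of Gr\"onwall's lemma. The argument treats all exponents together and does not need their hypothesis on the initial separation of the particles.
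\end{abstract}

\section{Introduction}
Grazing collisions in a spatially homogeneous plasma are described by the Landau equation
\[
\partial_t f=\nabla_v\cdot\Big\{f(v)\int_{\R^d}A(v-w)\big(\nabla\log f(v)-\nabla\log f(w)\big)f(w)\,\rd w\Big\}.
\]
Here $d\ge2$, $A(z)=|z|^{2+\gamma}\Pi(z)$, and $\Pi(z)$ is the orthogonal projection onto $z^\perp$; we set $A(0)=0$. Since $\nabla\log f$ has no meaning for a sum of Dirac masses, the particle method of Carrillo, Hu, Wang and Wu~\cite{CHWW20} replaces it by
\[
b_f:=\nabla G^\eps*\log(f*G^\eps),\qquad G^\eps(v)=\eps^{-d}G(v/\eps),
\]
for a fixed $\eps>0$. As in~\cite{CDDW24,CDW23}, $G$ is the probability density proportional to $e^{-\br v}$, where $\br v=(1+|v|^2)^{1/2}$. With the kernel and the velocity
\[
K_g(v,w):=-A(v-w)\big(b_g(v)-b_g(w)\big),\qquad U[g](v):=\int_{\R^d}K_g(v,w)\,\rd g(w),
\]
the regularized equation reads
\begin{equation}\label{eq:pde}
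\partial_tf+\nabla\cdot(U[f]f)=0,\qquad f|_{t=0}=f^0.
\end{equation}
Given positive weights $m_1,\dots,m_N$ of sum one, the corresponding particle system is
\begin{equation}\label{eq:ode}
\dot v^i=U[\mu^N_t](v^i),\qquad v^i(0)=v^i_0,\qquad \mu^N_t=\sum_{j=1}^Nm_j\delta_{v^j(t)}.
\end{equation}
The weights and the initial points may depend on $N$.

Carrillo, Delgadino and Wu~\cite[Theorem 1.3]{CDW23} showed that $\mu^N$ converges to $f$ in the distance $W_\infty$ for $\gamma\in(-3,0]$. Theirs is the only earlier proof that we know. It estimates separately the dependence of the kernel on the points and on the measure, the former by deforming a contour around the singularity. For $\gamma<-2$ it then follows the method of Hauray~\cite{H09} and of Carrillo, Choi and Hauray~\cite{CCH14}: the error $W_\infty(\mu^N_t,f_t)$ and the smallest distance between particles obey two coupled nonlinear differential inequalities, which are closed by a bootstrap. See~\cite{HS25} for a recent development of that method, and~\cite{KLS26} for Landau particle systems in which $b_f$ is replaced by a fitted score.

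Our starting point is that the coupled system can be avoided. The factor $b_g(v)-b_g(w)$ vanishes on the diagonal, so $K_g$ is of size $|v-w|^{3+\gamma}$ there. As a result, moving $v$, $w$ and $g$ simultaneously by at most $\rho\le1$ changes $K_g(v,w)$ by at most
\[
C\rho\,\big(1+|v-w|^{2+\gamma}\big).
\]
The weight involves only the unperturbed pair $(v,w)$. We take this pair from the continuum solution, so the singularity is integrated against $f$ and never against the particles. A linear Gr\"onwall argument, like Dobrushin's for Lipschitz kernels~\cite{D79}, then gives the limit.

The underlying weak--strong principle is known in other settings. The closest result is~\cite[Corollary 3.1]{CCH14}, where the mean field limit for the aggregation equation with a mildly singular convolution force is obtained with no condition on the separation of the particles. Stability estimates that ask for a density on one side only also appear in~\cite{FH16}, for the Landau equation with $\gamma\in(-1,0)$, and in~\cite{CCHS19}. The division into near and far pairs comes from~\cite{H09,CCH14}, and versions of Lemma~\ref{lem:b} and of the bound~\eqref{eq:size} below are already in~\cite{CDDW24,CDW23}. What we add is the one-sided inequality for the measure-dependent kernel $K_g$ and the short proof that results from it. No result of these papers is used. Besides the basic theory of ordinary differential equations and of $W_\infty$, we rely only on the method of characteristics for a linear continuity equation with a Lipschitz field.

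\subsection{Main results}
Let $\Pc$ be the set of compactly supported probability measures. Its metric $W_\infty(g,h)$ is the least $\rho$ for which some coupling of $g$ and $h$ is supported in $\{|w-w'|\le\rho\}$; such a coupling is called optimal. We use the hypotheses of~\cite{CDW23} and keep their labels.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $f^0\in\Pc$.
\item\label{A2} If $\gamma<-2$, then $f^0\in L^p(\R^d)$ for some $p>1$ whose conjugate exponent satisfies $(2+\gamma)p'>-d$.
\end{enumerate}
By a \emph{solution} of~\eqref{eq:pde} on $[0,T]$ we mean a distributional solution in $C([0,T];\Pc)$ which, if $\gamma<-2$, also lies in $L^\infty(0,T;L^p)$. By lower semicontinuity, the $L^p$ bound then holds at every time.

The next statement is~\cite[Theorem 1.1]{CDW23}. Its only role is to provide the limit $f$. We reprove it in Section~\ref{sec:cont} so that the paper is self-contained.

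\begin{theorem}[The continuum solution]\label{thm:exist}
Let $\eps>0$ and $\gamma\in(-3,0]$, and assume \ref{A1} and \ref{A2}. Then \eqref{eq:pde} has a unique solution on a maximal interval $[0,T_m)$, with $T_m>0$. If $\gamma\ge-2$, then $T_m=\infty$. If $\gamma<-2$ and $T_m<\infty$, then $\|f_t\|_{L^p}\to\infty$ as $t\uparrow T_m$.
\end{theorem}

\begin{lemma}[The particle solutions]\label{lem:part}
Let $\eps>0$ and $\gamma\in(-3,0]$. For any initial points, \eqref{eq:ode} has a $C^1$ solution, which is unique if $\gamma\ge-2$. Every maximal solution has lifespan $T^N=\infty$.
\end{lemma}

This follows from Peano's theorem and the conservation of energy; see Appendix~\ref{app}. Now put
\[
\eta^N(t):=W_\infty(\mu^N_t,f_t),\qquad \eta^N_m(t):=\min_{i\ne j}|v^i(t)-v^j(t)|.
\]
Two conditions are imposed on the initial particles in~\cite{CDW23}.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} $\eta^N(0)\to0$ as $N\to\infty$.
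\item\label{B2} If $\gamma<-2$, then $\eta^N(0)^{d/p'}\eta_m^N(0)^{1+\gamma}\to0$ as $N\to\infty$.
\end{enumerate}
The main theorem needs only the first, and so it contains~\cite[Theorem 1.3]{CDW23}.

\begin{theorem}[Mean field limit]\label{thm:main}
Let $\eps>0$ and $\gamma\in(-3,0]$, and assume \ref{A1}, \ref{A2} and \ref{B1}. Let $f$ be the solution of~\eqref{eq:pde} on $[0,T_m)$ and, for each $N$, let $\mu^N$ be given by any maximal solution of~\eqref{eq:ode}. Then $T^N=\infty\ge T_m$. For every $T<T_m$ there is a constant $L_T$, independent of the particles, such that
\begin{equation}\label{eq:main}
W_\infty(\mu^N_t,f_t)\le e^{L_Tt}\,W_\infty(\mu^N_0,f^0),\qquad 0\le t\le T,
\end{equation}
whenever $\eta^N(0)<e^{-L_TT}$. In particular, $\sup_{t\in[0,T]}W_\infty(\mu^N_t,f_t)\to0$ as $N\to\infty$.
\end{theorem}

In the proof in~\cite{CDW23}, the time $T^N$ also serves as a time before which no two particles meet. The conclusion $\liminf_N T^N\ge T_m$ holds in this sense too. This is the only use of \ref{B2}, and it is deduced from~\eqref{eq:main} afterwards, in Appendix~\ref{app}.

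\begin{proposition}[Absence of collisions]\label{prop:coll}
In Theorem~\ref{thm:main}, suppose also that the initial points are distinct and that \ref{B2} holds. Given $T<T_m$, for all large $N$ we have $\eta_m^N>0$ on $[0,T]$, and the solution of~\eqref{eq:ode} is unique on this interval.
\end{proposition}

\section{Estimates on the kernel and the velocity}\label{sec:est}
From now on $s:=2+\gamma$, and $C$ denotes constants that depend only on $d$, $\gamma$, $\eps$ and $p$. This section uses only $-1\le s\le2$. In upper bounds, $0^s$ is read as $+\infty$ if $s<0$ and as $1$ if $s=0$.

\begin{lemma}\label{lem:b}
For $g,h\in\Pc$ and $v,v'\in\R^d$,
\[
|b_g(v)|\le\eps^{-1},\qquad |b_g(v)-b_h(v')|\le\eps^{-2}\big(|v-v'|+W_\infty(g,h)\big).
\]
\end{lemma}

\begin{proof}
Put $a=|v-v'|+W_\infty(g,h)$ and $\ell_g=\log(g*G^\eps)$. Since $\log G^\eps$ is $\eps^{-1}$-Lipschitz, we have $G^\eps(v-w)\le e^{a/\eps}G^\eps(v'-w')$ for all $(w,w')$ in the support of an optimal coupling of $g$ and $h$. Integrating against this coupling, and then exchanging the roles of the two sides, gives
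\begin{equation}\label{eq:log}
|\ell_g(v)-\ell_h(v')|\le a/\eps.
\end{equation}
In particular $\ell_g$ is $\eps^{-1}$-Lipschitz, so $b_g=G^\eps*\nabla\ell_g$ is well defined and bounded by $\eps^{-1}$. For the second bound, apply \eqref{eq:log} at $v-y$ and $v'-y$, and integrate against $|\nabla G^\eps(y)|\le\eps^{-1}G^\eps(y)$.
\end{proof}

The kernel vanishes for $v=w$, and otherwise the lemma gives
\begin{equation}\label{eq:size}
|K_g(v,w)|\le C\min\big(|v-w|^{s},|v-w|^{1+s}\big).
\end{equation}
The whole paper rests on the following inequality.

\begin{proposition}[One-sided Lipschitz bound]\label{prop:K}
Let $0<\rho\le1$, and suppose that $|v-v'|$, $|w-w'|$ and $W_\infty(g,h)$ are all at most $\rho$. Then
\begin{equation}\label{eq:K}
|K_g(v,w)-K_h(v',w')|\le C\rho\,\big(1+|v-w|^s\big).
\end{equation}
If $s<0$, the same holds for every $\rho>0$.
\end{proposition}

\begin{proof}
Write $z=v-w$ and $z'=v'-w'$, so that $|z-z'|\le2\rho$.

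\emph{The case $|z|\le4\rho$.} Here $|z'|\le6\rho$. Since $1+s\ge0$, \eqref{eq:size} bounds each of the two kernels by $C\rho^{1+s}$. This suffices, because $\rho^s\le1$ if $s\ge0$, while $\rho^s\le4|z|^s$ if $s<0$.

\emph{The case $|z|>4\rho$.} The segment from $z$ to $z'$ lies in $\{y:|z|/2\le|y|\le2|z|\}$. On this set $|\nabla A|\le C|z|^{s-1}$, since $A$ is smooth away from the origin and homogeneous of degree $s$. Put $\beta=b_g(v)-b_g(w)$ and $\beta'=b_h(v')-b_h(w')$. Lemma~\ref{lem:b} gives $|\beta-\beta'|\le C\rho$ and $|\beta'|\le C|z'|\le C|z|$. Hence
\[
|A(z)\beta-A(z')\beta'|\le|A(z)|\,|\beta-\beta'|+|A(z)-A(z')|\,|\beta'|\le C\rho|z|^s.\qedhere
\]
\end{proof}

Let $I_g(v):=1+\int|v-w|^s\,\rd g(w)$. We integrate \eqref{eq:size} against $g$, and \eqref{eq:K} against an optimal coupling of $g$ and $h$. Whenever $|v-v'|\le\rho$, $W_\infty(g,h)\le\rho$ and $0<\rho\le1$, this gives
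\begin{equation}\label{eq:U}
|U[g](v)|\le CI_g(v),\qquad |U[g](v)-U[h](v')|\le CI_g(v)\,\rho.
\end{equation}
The case $\rho=0$ is trivial. No regularity of $h$ is required. To bound $I_g$, define
\[
\Lambda(g):=\begin{cases}1+(\diam\supp g)^s,&s\ge0,\\ 1+\|g\|_{L^p},&s<0.\end{cases}
\]
If $s\ge0$, then $I_g(v)\le1+\max_{w\in\supp g}|v-w|^s$. If $s<0$, then $|\cdot|^s$ belongs to $L^{p'}$ on the unit ball by \ref{A2}, and is at most one outside it. H\"older's inequality then gives $I_g(v)\le C\Lambda(g)$ for every $v$. In both cases,
\begin{equation}\label{eq:I}
I_g(v)\le C\Lambda(g)\qquad\text{for }v\in\supp g.
\end{equation}
Finally, $K_g(v,w)$ is antisymmetric in $(v,w)$ and orthogonal to $v-w$. This yields the energy identity
\begin{equation}\label{eq:energy}
\int v\cdot U[g](v)\,\rd g(v)=\frac12\iint(v-w)\cdot K_g(v,w)\,\rd g(v)\,\rd g(w)=0.
\end{equation}

\section{The continuum equation}\label{sec:cont}
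Let $S:=\supp f^0$, and let $f$ be a solution on $[0,T]$. The supports of the $f_t$ lie in a common ball, because $t\mapsto W_\infty(f_t,\delta_0)$ is continuous. Together with the $L^p$ bound when $s<0$, this shows that
\[
\Lambda_T:=\sup_{0\le t\le T}\Lambda(f_t)<\infty,
\]
and that $I_{f_t}$ is bounded on compact sets, uniformly in $t$.

\begin{lemma}[Characteristics]\label{lem:flow}
For any solution $f$ on $[0,T]$ there is a continuous map $\Phi:[0,T]\times S\to\R^d$ such that
\[
\partial_t\Phi_t(x)=U[f_t](\Phi_t(x)),\quad \Phi_0(x)=x,\quad f_t=\Phi_t\#f^0,\quad \Phi_t(S)=\supp f_t.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R^d)$ equal to one on all the supports. By \eqref{eq:U}, the field $u_t=\chi U[f_t]$ is bounded, continuous in $(t,v)$, and Lipschitz in $v$ uniformly in $t$. For such a field, every narrowly continuous curve of probability measures that solves $\partial_tf+\nabla\cdot(uf)=0$ is the push-forward of its initial value by the flow $\Phi$ of $u$~\cite[Proposition 8.1.8]{AGS08}. Since $\Phi_t$ is continuous and $S$ is compact, $\Phi_t(S)=\supp f_t$, and on this set $u_t=U[f_t]$.
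\end{proof}

Section~\ref{sec:mfl} needs nothing else about $f$. The construction below is the usual particle trajectory method~\cite[Chapter 4]{MB02}; bi-Lipschitz flows are also used for a related Landau model in~\cite{KLS26}. The bound on the support follows~\cite{CDW23}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Local existence.} Let $\mathcal C$ be the closed subset of $C(S;\R^d)$ defined by $\|Y-\mathrm{id}\|_\infty\le\frac12$ and $\Lip(Y-\mathrm{id})\le\frac12$. Each $Y\in\mathcal C$ satisfies $\frac12|x-y|\le|Y(x)-Y(y)|\le\frac32|x-y|$, and therefore $\Lambda(Y\#f^0)\le C\Lambda(f^0)$. This is clear for $s\ge0$. For $s<0$, the map $Y^{-1}$ increases Lebesgue measure by a factor of at most $2^d$, so $|\int\phi\circ Y\,\rd f^0|\le2^{d/p'}\|f^0\|_{L^p}\|\phi\|_{L^{p'}}$, and the claim follows by duality.

Set $F(Y):=U[Y\#f^0]\circ Y$. By \eqref{eq:U} and \eqref{eq:I}, there is $L=C\Lambda(f^0)$ such that, for $Y,Z\in\mathcal C$,
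\[
\|F(Y)\|_\infty\le L,\qquad \Lip F(Y)\le L,\qquad \|F(Y)-F(Z)\|_\infty\le L\|Y-Z\|_\infty.
\]
For the second bound take $\rho=|Y(x)-Y(y)|$ if this is at most one, and use the first bound otherwise. For the third take $\rho=\|Y-Z\|_\infty\le1$. With $T=1/(2L)$, the map $\Phi\mapsto\mathrm{id}+\int_0^tF(\Phi_\tau)\,\rd\tau$ is thus a contraction of $C([0,T];\mathcal C)$ into itself. If $\Phi$ is its fixed point, then $f_t=\Phi_t\#f^0$ is a solution, by the chain rule.

\emph{Uniqueness.} Let $\Phi$ and $\tilde\Phi$ be the characteristics of two solutions with datum $f^0$, and put $D(t)=\|\Phi_t-\tilde\Phi_t\|_\infty$. By \eqref{eq:U} and \eqref{eq:I}, $D(t)\le C\Lambda_T\int_0^tD(\tau)\,\rd\tau$ as long as $D\le1$. Hence $D\equiv0$.

\emph{Continuation.} Restarting the construction at time $t$ shows that $T_m-t\ge1/(C\Lambda(f_t))$. If $T_m<\infty$, it follows that $\Lambda(f_t)\to\infty$ as $t\uparrow T_m$, which is the assertion for $s<0$. Now let $s\ge0$. Since $\Pi(v-w)v=\Pi(v-w)w$,
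\[
|A(v-w)v|\le(1+2|v|^2+2|w|^2)\min(|v|,|w|)\le2\br v^2\br w^2.
\]
The moment $M=\int\br w^2\,\rd f_t$ is constant by \eqref{eq:energy}, and $|b_{f_t}|\le\eps^{-1}$, so $|v\cdot U[f_t](v)|\le4\eps^{-1}M\br v^2$. Therefore $\br{\Phi_t(x)}\le e^{4Mt/\eps}\br x$. Thus $\Lambda(f_t)$ is bounded on bounded time intervals, and $T_m=\infty$.
\end{proof}

\section{The mean field limit}\label{sec:mfl}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:part} gives $T^N=\infty$. Fix $T<T_m$, and let $\Phi$ be as in Lemma~\ref{lem:flow}. Take an optimal coupling of $f^0$ and $\mu_0^N$, and let $\nu_i$ be the conditional law of the first coordinate given that the second equals $v_0^i$. Then $f^0=\sum_im_i\nu_i$, and $S_i:=\supp\nu_i$ is a compact subset of $S$ whose points are within $\eta^N(0)$ of $v_0^i$. The function
\[
D(t):=\max_{1\le i\le N}\ \max_{x\in S_i}|\Phi_t(x)-v^i(t)|
\]
is continuous, and $D(0)\le\eta^N(0)$. Moreover $\eta^N(t)\le D(t)$, because $\sum_im_i(\Phi_t\#\nu_i)\otimes\delta_{v^i(t)}$ is a coupling of $f_t$ and $\mu_t^N$.

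Suppose that $D(t)\le1$, and let $x\in S_i$. We apply \eqref{eq:U} with $g=f_t$, $h=\mu_t^N$, $v=\Phi_t(x)$, $v'=v^i(t)$ and $\rho=D(t)$. Since $v\in\supp f_t$, \eqref{eq:I} gives
\[
\big|\partial_t\big(\Phi_t(x)-v^i(t)\big)\big|=\big|U[f_t](\Phi_t(x))-U[\mu_t^N](v^i(t))\big|\le L_TD(t),\qquad L_T:=C\Lambda_T.
\]
We integrate in time and take the maximum over $i$ and $x$. As long as $D\le1$ on $[0,t]$,
\[
D(t)\le\eta^N(0)+L_T\int_0^tD(\tau)\,\rd\tau,
\]
and so $D(t)\le e^{L_Tt}\eta^N(0)$ by Gr\"onwall's lemma. If $\eta^N(0)<e^{-L_TT}$, this bound prevents $D$ from reaching $1$ on $[0,T]$. It therefore holds on the whole interval, which proves \eqref{eq:main}. The convergence now follows from \ref{B1}.
\end{proof}

\appendix
\section{The particle system}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:part}]
Moving every particle by at most $\rho$ moves $\mu^N$ by at most $\rho$ in $W_\infty$. By \eqref{eq:K}, $K_{\mu^N}(v^i,v^j)$ is therefore a locally Lipschitz function of $(v^1,\dots,v^N)$ on the set $\{v^i\ne v^j\}$, and on the whole space if $s\ge0$. It is continuous where $v^i=v^j$, by \eqref{eq:size} and $1+s>0$. Peano's theorem gives a local solution, which is unique if $s\ge0$. By \eqref{eq:energy}, every solution conserves $\sum_im_i|v^i|^2$. The weights are positive, so the solution stays in a compact set and continues for all time.
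\end{proof}

A collision estimate of the following kind appears, for the aggregation equation, in~\cite[Section 3]{CCH14}.

\begin{proof}[Proof of Proposition~\ref{prop:coll}]
Fix $i\ne j$, put $r=|v^i-v^j|$, and consider times in $[0,T]$ before the first zero of $r$. If $s\ge0$, the particles stay in a bounded set and \eqref{eq:U} gives $|\dot r|\le C_Nr$, with a constant depending on the initial configuration. Hence $r$ cannot vanish.

Now let $\alpha:=-s>0$, and take $N$ so large that \eqref{eq:main} holds. We use \eqref{eq:K} with $g=h=\mu^N_t$, $w'=w$ and $\rho=r$, choosing as $v$ whichever of $v^i$, $v^j$ is farther from $w$. Its distance to $w$ is at least $\max(|v^i-w|,r/2)$, so
\[
|\dot r|\le Cr\Big(1+\int\max\big(|v^i-w|,r/2\big)^{-\alpha}\,\rd\mu^N_t(w)\Big).
\]
Let $(w,y)$ be distributed according to an optimal coupling of $\mu^N_t$ and $f_t$. If $|v^i-y|\ge2\eta^N(t)$, then $|v^i-w|\ge|v^i-y|/2$, and these pairs contribute at most $CI_{f_t}(v^i)\le C\Lambda_T$ to the integral. By H\"older's inequality, the other pairs have mass at most $C\|f_t\|_{L^p}\eta^N(t)^{d/p'}$. With $\theta:=\eta^N(0)^{d/p'}$, \eqref{eq:main} now gives $|\dot r|\le C_Tr(1+\theta r^{-\alpha})$, where $C_T$ does not depend on $N$. Since $\alpha\le1$, we obtain $\frac{\rd}{\rd t}(r^\alpha+\theta)\ge-C_T(r^\alpha+\theta)$, and therefore
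\begin{equation}\label{eq:sep}
r(t)^\alpha\ge\eta_m^N(0)^\alpha\Big(e^{-C_TT}-\theta\,\eta_m^N(0)^{2+\gamma}\Big).
\end{equation}
By \ref{B1} and \ref{B2}, $\theta\,\eta_m^N(0)^{2+\gamma}\le\theta\,(1+\eta_m^N(0)^{1+\gamma})\to0$. For large $N$ the right-hand side of \eqref{eq:sep} is positive, so no pair collides on $[0,T]$. Uniqueness follows because the vector field of \eqref{eq:ode} is locally Lipschitz away from collisions.
\end{proof}

\begin{remark}[The Coulomb exponent]
The strict inequality $\gamma>-3$ was used only for the continuity of the kernel on the diagonal, in the proof of Lemma~\ref{lem:part}. Let $\gamma=-3$, assume \ref{A1}, \ref{A2}, \ref{B1} and \ref{B2}, and let $T^N$ be the lifespan of the unique collision-free solution of~\eqref{eq:ode}. Theorem~\ref{thm:exist} holds with the same proof. For $T<T_m$ and large $N$, so do \eqref{eq:main} and \eqref{eq:sep} on $[0,T]\cap[0,T^N)$. By \eqref{eq:sep} and the conservation of energy, the particles stay in a compact set of collision-free configurations, so $T^N>T$. Thus $\liminf_NT^N\ge T_m$ and the mean field limit hold for $\gamma=-3$ as well.
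\end{remark}

\end{document}
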